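\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Equation of state of quantum droplets to all orders in the effective range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent finite-range theories of Bose-Bose quantum droplets keep the parameter $na^2r$, with $r$ the effective range, to all orders. They rest on a truncated gradient interaction and predict a divergent energy. In a dilute gas with short-range forces, causality allows $na^2|r|\sim1$ only near a narrow resonance. Here we derive the equation of state in this regime from the two-channel model. The result is exact to Lee-Huang-Yang order, holds for arbitrary masses and for resonances in all three scattering channels, and is finite at every density. We also prove that the thermodynamic potential is monotonic in the resonance width and lies between those of the single-channel model and of the bosonic pairing Hamiltonian. Pairing theory turns out to be the limit of infinite, rather than zero, effective range. For a symmetric mixture with an interspecies resonance of any width, the binding energy, density and breathing frequency follow in closed form from one cubic equation. The equilibrium density never exceeds $9/8$ of Petrov's value, and its dependence on the residual attraction crosses over from $|\delta a|^2$ to $|\delta a|^{4/3}$.
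\end{abstract}

\maketitle

\section{INTRODUCTION}

A Bose-Bose mixture whose interspecies attraction slightly exceeds its intraspecies repulsion forms self-bound quantum droplets~\cite{Petrov,Cabrera,Semeghini}. The residual mean-field attraction is balanced by the Lee-Huang-Yang (LHY) energy~\cite{LHY}. Because the mean-field terms almost cancel, droplets are sensitive to properties of the interaction other than the scattering lengths. Variational and Monte Carlo calculations find a dependence on the effective range~\cite{Staudinger,Cikojevic}, and analytical theories have described it through a gradient coupling~\cite{BHH,Chiquillo}.

Petrov's theory~\cite{Petrov} evaluates the LHY term at the collapse threshold, for zero-range forces. Hu and Liu~\cite{HuLiu} proposed an alternative with a static pairing field. It has one gapped branch and, for $a_{11}\neq a_{22}$, a larger LHY term; its signatures are still being studied~\cite{Almonajed}. Zhang, Ye, Zhou and Liang~\cite{Zhang} added gradient couplings to this theory. They obtained an equation of state (EOS) and a breathing-mode shift for a symmetric mixture with $|r|\gg a$. Three problems remain. The interspecies range is absent from their EOS. The pairing field is frozen without a small parameter to justify it. Finally, their LHY term contains the factor $(1+4\pi na^2r)^{-2}$, which diverges for $r<0$.

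In this work we resolve these problems by making the pairing field a physical, dynamical field: the closed-channel molecule responsible for the large effective range. We obtain three results.
\begin{enumerate}
\item The EOS to LHY order at arbitrary $na^2|r|$, for any masses and all three ranges [Eqs.~(\ref{density}), (\ref{grand}) and (\ref{LHY})].
\item Exact inequalities that place this EOS between the two existing theories [Eqs.~(\ref{sandwich}) and (\ref{mono})].
\item Closed forms for the droplet and its breathing mode [Eqs.~(\ref{cubic}), (\ref{eq}) and (\ref{breath})].
\end{enumerate}
The inequalities are operator statements. The EOS comes from a controlled loop expansion, at the same level of rigor as Refs.~\cite{LHY,Petrov}. The two-channel model itself is standard. It has been used for mean-field liquids and droplets of one species~\cite{Timmermans,WangSon} and for the LHY term of a one-component gas~\cite{YangQi}. That a narrow resonance suppresses pairing fluctuations is known for fermions~\cite{Gurarie}. To our knowledge, the fluctuation-stabilized mixture has not been treated in this regime.

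The paper is organized as follows. Section~\ref{s2} constructs the thermodynamic potential and proves the bounds. Section~\ref{s3} gives the energy per particle and the equilibrium density. Section~\ref{s4} derives the breathing-mode shifts. Section~\ref{s5} summarizes the results and their limits. We set $\hbar=1$ and $T=0$.

\section{FUNCTIONAL PATH INTEGRAL WITH A DYNAMICAL PAIRING FIELD}\label{s2}

\subsection{Partition function of the system}

We first ask how $na^2r$ can be of order one. For forces that vanish beyond a distance $R_0$, the causality bound~\cite{Wigner} reads
\begin{equation}
a^2r\le 2R_0\left(a^2-aR_0+R_0^2/3\right).
\end{equation}
A positive $na^2r$ is thus at most of order $n\max(|a|,R_0)^3$, which is negligible in a dilute gas. A large negative value is allowed. It arises when a closed-channel level lies near threshold, that is, at a narrow Feshbach resonance~\cite{Chin}.

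Consider atoms $\phi_i$ of mass $m_i$, $i=1,2$. Each pair channel $c=ij\in\{11,22,12\}$ has total mass $M_c$, reduced mass $m_c$ and chemical potential $\mu_c=\mu_i+\mu_j$. Its pair field is $P_{ii}=\phi_i^2/\sqrt2$ or $P_{12}=\phi_1\phi_2$, and its molecule is $b_c$. The partition function is $\mathcal Z=\int\mathcal D[\phi,b]\,e^{-\int d\tau\, d^3r\,\mathcal L}$, with
\begin{align}
\mathcal L={}&\sum_i\phi_i^*\Big(\partial_\tau-\frac{\nabla^2}{2m_i}-\mu_i\Big)\phi_i
+\sum_c b_c^*\Big(\partial_\tau-\frac{\nabla^2}{2M_c}-\mu_c\Big)b_c\nonumber\\
&+\sum_c\Big[g_c|P_c|^2+\big|\sqrt{\nu_c}\,b_c-\sqrt{\gamma_c}\,P_c\big|^2\Big].\label{L}
\end{align}
This is the usual two-channel model with the square completed. The detuning is $\nu_c$, the conversion amplitude is $\sqrt{\gamma_c\nu_c}$, and the background coupling is $g_c+\gamma_c$. A channel without a resonance has $\gamma_c=0$. We take $\nu_c>0$, which excludes a very shallow dimer into which the condensate would decay.

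Integrating out $b_c$ gives the coupling at collision energy $E=k^2/2m_c$,
\begin{equation}
g_c(E)=g_c-\frac{\gamma_cE}{\nu_c-E},\qquad k\cot\delta_c=-\frac{2\pi}{m_cg_c(E)}.\label{gE}
\end{equation}
Comparison with $k\cot\delta_c=-1/a_c+r_ck^2/2+\dots$ yields
\begin{equation}
g_c=\frac{2\pi a_c}{m_c},\qquad \chi_c\equiv\frac{\gamma_c}{\nu_c}=-2\pi a_c^2r_c\ge0.\label{chi}
\end{equation}
With a cutoff, the parameters in $\mathcal L$ are bare ones. The bare function $g_c^0(E)$ has the same form as Eq.~(\ref{gE}) and obeys
\begin{equation}
\frac1{g_c(E)}=\frac1{g_c^0(E)}+\Lambda_c,\qquad
\Lambda_{ij}=\int\!\frac{d^3k}{(2\pi)^3}\frac1{\varepsilon_i+\varepsilon_j},\label{ren}
\end{equation}
where $\varepsilon_i=k^2/2m_i$. We also write $\varepsilon_c=k^2/2M_c$.

Let $g=\sqrt{g_{11}g_{22}}$, $a=\sqrt{a_{11}a_{22}}$ and $\delta g=g_{12}+g$. The droplet limit is
\begin{equation}
\eta=\sqrt{na^3}\to0,\qquad \frac{\delta g}{g},\ \frac{\mu_i}{gn}=O(\eta),
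\end{equation}
with $m_1/m_2$, $a_{11}/a_{22}$, $\gamma_c/g$ and $\nu_c/gn$ fixed. In particular $n\chi_c$ is fixed and need not be small. Measure lengths in units of $\xi=(m_1gn)^{-1/2}$, times in units of $1/gn$, and fields in units of $\sqrt n$. The action then has the overall factor $n\xi^3\propto1/\eta$, so the $L$-loop energy density is of order $\eta^Lgn^2$. As in the one-component gas, the two-loop term carries a logarithm~\cite{BraatenNieto}.

\subsection{Saddle point and Gaussian fluctuations}

The potential in Eq.~(\ref{L}) can be written as
\begin{equation}
\frac12\big(\sqrt{g_{11}}|\phi_1|^2-\sqrt{g_{22}}|\phi_2|^2\big)^2
+\sum_c\big|\sqrt{\nu_c}\,b_c-\sqrt{\gamma_c}\,P_c\big|^2+\delta g\,|\phi_1\phi_2|^2.\label{squares}
\end{equation}
At $\delta g=\mu_i=0$ it is a sum of squares. Up to two phases, it vanishes on the line
\begin{equation}
|\phi_i|^2=x_i=\alpha_ix,\qquad b_c=\sqrt{\chi_c}\,P_c,\qquad
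\alpha_1=1-\alpha_2=\frac{\sqrt{g_{22}}}{\sqrt{g_{11}}+\sqrt{g_{22}}},
\end{equation}
parametrized by the open-channel density $x$. Counting the atoms bound in molecules, the total densities on this line are
\begin{equation}
n_i(x)=x_i\Big(1+\sum_j\chi_{ij}x_j\Big)=x_i\Big(1-2\pi\sum_ja_{ij}^2r_{ij}x_j\Big).\label{density}
\end{equation}

Three terms lift the degeneracy at order $\eta$: the $\delta g$ term, the chemical potentials and the one-loop energy. The directions transverse to the line are stiff, so the fields leave it by $O(\eta)$ and the energy changes by $O(\eta^2)$. Each of the three terms may therefore be evaluated on the line, the last one at $\delta g=\mu_i=0$. This gives
\begin{equation}
\frac{\Omega}{\mathcal V}=\min_{x\ge0}\Big[\mathcal E(x)-\sum_i\mu_in_i(x)\Big],\qquad
\mathcal E(x)=\delta g\,x_1x_2+\mathcal E_{\rm LHY}(x),\label{grand}
\end{equation}
with an error of order $gn^2\eta^2\ln\eta$. By Legendre transformation, $\mathcal E(x)$ is the energy density at the densities (\ref{density}). The soft density mode, whose square root is imaginary in a naive treatment at $\delta g<0$, has zero-point energy of order $m^{3/2}(\eta gn)^{5/2}\sim\eta^{7/2}gn^2$. It lies beyond this accuracy; see Ref.~\cite{Ota} for its treatment.

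To find $\mathcal E_{\rm LHY}$ we linearize each square in Eq.~(\ref{squares}). Define
\begin{gather}
A=g_{11}x_1+g_{22}x_2=gx,\qquad u=(\sqrt{\alpha_2},-\sqrt{\alpha_1}),\nonumber\\
v_{11}=(\sqrt{2x_1},0),\qquad v_{22}=(0,\sqrt{2x_2}),\qquad v_{12}=(\sqrt{x_2},\sqrt{x_1}),
\end{gather}
so that $\delta P_c=v_c\cdot\delta\phi$. With $\Phi=(\delta\phi_1,\delta\phi_2,\delta b_{11},\delta b_{22},\delta b_{12})$, the quadratic Lagrangian is
\begin{equation}
\mathcal L_2=\Phi^\dagger(\partial_\tau+h)\Phi+\frac A2\big[u\cdot(\delta\phi+\delta\phi^*)\big]^2.\label{L2}
\end{equation}
The real symmetric matrix $h(k)$ is defined by
\begin{equation}
\Phi^\dagger h\Phi=\sum_i\varepsilon_i|\delta\phi_i|^2+\sum_c\varepsilon_c|\delta b_c|^2
+\sum_c\big|\sqrt{\nu_c}\,\delta b_c-\sqrt{\gamma_c}\,v_c\cdot\delta\phi\big|^2.\label{h}
\end{equation}

We extend $u$ by zeros to five components. The squared excitation energies $E_l^2$ are the eigenvalues of $h^{1/2}(h+2Auu^{\rm T})h^{1/2}$. Since $h>0$ for $k\neq0$, all $E_l$ are real. At $k=0$ the matrix $h$ has a two-dimensional kernel, so two branches are gapless, as the two broken $U(1)$ symmetries require.

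The zero-point energy per momentum is $\frac12(\sum_lE_l-{\rm Tr}\,h-A)$. To express it through two-body data, use
\begin{equation}
\prod_l(\omega^2+E_l^2)=\det(\omega^2+h^2)\,(1+2A\,{\rm Re}\,G),\qquad G=u^{\rm T}(h-i\omega)^{-1}u,
\end{equation}
together with $\int\frac{d\omega}{2\pi}\ln\frac{\omega^2+E^2}{\omega^2+e^2}=E-e$. The replacement $g_c^0=g_c+g_c^2\Lambda_c$ in the tree-level energy supplies the counterterm. We obtain
\begin{equation}
\mathcal E_{\rm LHY}=\frac12\int\!\frac{d^3k}{(2\pi)^3}\bigg\{\int_{-\infty}^{\infty}\!\frac{d\omega}{2\pi}
\ln\big[1+2A\,{\rm Re}\,G\big]-A+\sum_{ij}\frac{A^2u_i^2u_j^2}{\varepsilon_i+\varepsilon_j}\bigg\}.\label{LHY}
\end{equation}
Eliminating the molecular components reduces $G$ to a $2\times2$ inverse:
\begin{equation}
G=u^{\rm T}\Big[{\rm diag}(\varepsilon_i-i\omega)+\sum_c\Pi_c\,v_cv_c^{\rm T}\Big]^{-1}u,\qquad
\Pi_c=\frac{\gamma_c(\varepsilon_c-i\omega)}{\nu_c+\varepsilon_c-i\omega}.\label{G}
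\end{equation}
Note that $\Pi_c=g_c(i\omega-\varepsilon_c)-g_c$ is the two-body coupling continued to complex energy. Additional resonances in a channel simply add to $\Pi_c$ and $\chi_c$.

Equations (\ref{density}), (\ref{grand}), (\ref{LHY}) and (\ref{G}) are the general EOS. The argument of the logarithm is at least one because $h\ge0$. At large $k$ the two subtractions cancel the terms of first and second order in $A$ up to $O(k^{-4})$. The integral is therefore real and finite for all parameters. Two limits connect it with earlier work.

(i) For $\nu_c\to\infty$ at fixed $\gamma_c$, all $r_c$ and $\Pi_c$ vanish. We recover Petrov's term $\mathcal E_{\rm P}$~\cite{Petrov}, which equals $8m^{3/2}A^{5/2}/15\pi^2$ for equal masses.

(ii) Take $\gamma_{11}=\gamma_{22}=0$, a pure interspecies resonance with $\gamma_{12}=g$, and let $\nu_{12}\to0$, so that $r_{12}\to-\infty$. Then $\Pi_{12}\to g$. With $C_i=g_{ii}x_i$ and $\Delta=g\sqrt{x_1x_2}$, the normal and anomalous self-energies become
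\begin{equation}
Auu^{\rm T}+gv_{12}v_{12}^{\rm T}=\begin{pmatrix}2C_1&0\\0&2C_2\end{pmatrix},\qquad
Auu^{\rm T}=\begin{pmatrix}C_1&-\Delta\\-\Delta&C_2\end{pmatrix}.
\end{equation}
These are the matrices of the pairing theory at $\mu_i=0$~\cite{HuLiu}, which is also the zero-range limit of Ref.~\cite{Zhang}. That theory thus describes an infinitely narrow resonance. Its gapped branch is the atom-molecule conversion mode. The second gapless branch, which Ref.~\cite{HuLiu} expected from pair fluctuations, becomes the free molecule in this limit.

\subsection{Exact bounds on the thermodynamic potential}

The relation between the two theories holds beyond one loop. Put the system in a finite box, on a lattice of spacing $\ell$ with $|a_c|\ll\ell\ll\xi$. By Eq.~(\ref{ren}) the bare couplings satisfy $g_{11}^0g_{22}^0>(g_{12}^0)^2$, so the grand-canonical ground state exists. Select one channel, drop its label, and write in terms of bare parameters
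\begin{equation}
\hat K=\hat K_0+\sum_{\bf k}(\varepsilon_{\bf k}+\nu-\mu_b)\,b_{\bf k}^\dagger b_{\bf k}
-\sqrt{\gamma\nu}\sum_{\bf k}\big(b_{\bf k}^\dagger P_{\bf k}+{\rm H.c.}\big).
\end{equation}
Here $\mu_b\le0$ is the pair chemical potential, and $\hat K_0$ contains everything that does not involve this molecule, including the background interaction. Let $\tilde\gamma=\gamma\nu/(\nu-\mu_b)$, let $\Omega[\,\cdot\,]$ denote the lowest eigenvalue, and set $\Omega=\Omega[\hat K]$. Then
\begin{gather}
\Omega\Big[\hat K_0-\tilde\gamma\sum_{\bf k}P_{\bf k}^\dagger P_{\bf k}\Big]\le\Omega\le
\min_\Delta\Big\{\frac{\mathcal V\Delta^2}{\tilde\gamma}+\Omega\Big[\hat K_0-\Delta\!\int\! d^3r\,(P+P^\dagger)\Big]\Big\},\label{sandwich}\\
\nu\frac{\partial\Omega}{\partial\nu}\le-\sum_{\bf k}(\varepsilon_{\bf k}-\mu_b)\langle b_{\bf k}^\dagger b_{\bf k}\rangle\le0.\label{mono}
\end{gather}
The left side of Eq.~(\ref{sandwich}) is the single-channel model with coupling $g_c(\mu_b)$. The right side is the static pairing theory, with all other interactions treated exactly. The derivative in Eq.~(\ref{mono}) is taken at fixed $\hat K_0$ and $\gamma$, hence at fixed scattering length. Narrowing a resonance can therefore only weaken the binding.

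For the lower bound, put $B_{\bf k}=\sqrt{\nu-\mu_b}\,b_{\bf k}-\sqrt{\tilde\gamma}\,P_{\bf k}$. Then
\begin{equation}
\hat K=\hat K_0-\tilde\gamma\sum_{\bf k}P_{\bf k}^\dagger P_{\bf k}
+\sum_{\bf k}\big(\varepsilon_{\bf k}b_{\bf k}^\dagger b_{\bf k}+B_{\bf k}^\dagger B_{\bf k}\big),
\end{equation}
and the last sum is nonnegative.

For the upper bound, take a product trial state in which the molecules are coherent, with $\langle b({\bf r})\rangle=\Delta/\sqrt{\gamma\nu}$. This is the approximating-Hamiltonian argument~\cite{Bogolyubov}. Reference~\cite{HuLiu} already remarked that pairing theory gives an upper bound.

For Eq.~(\ref{mono}), the ground state satisfies $\langle b_{\bf k}^\dagger[\hat K,b_{\bf k}]\rangle=\langle b_{\bf k}^\dagger(\hat K-\Omega)b_{\bf k}\rangle\ge0$. Evaluating the commutator gives
\begin{equation}
\sqrt{\gamma\nu}\,\langle b_{\bf k}^\dagger P_{\bf k}\rangle\ge(\varepsilon_{\bf k}+\nu-\mu_b)\langle b_{\bf k}^\dagger b_{\bf k}\rangle.
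\end{equation}
The Hellmann-Feynman theorem gives $\nu\,\partial_\nu\Omega=\sum_{\bf k}[\nu\langle b_{\bf k}^\dagger b_{\bf k}\rangle-\sqrt{\gamma\nu}\,{\rm Re}\langle b_{\bf k}^\dagger P_{\bf k}\rangle]$, away from isolated level crossings where $\Omega$ is still continuous. Combining the two proves Eq.~(\ref{mono}).

The same arguments apply to the quadratic Hamiltonian of Eq.~(\ref{L2}), with $P\to v_c\cdot\delta\phi$, $\mu_b=0$, and the molecular vacuum as trial state. The counterterm does not depend on $\nu_c$ or $\gamma_c$. Hence, for any masses, the ratio $F=\mathcal E_{\rm LHY}/\mathcal E_{\rm P}$ at given $x$ is nonincreasing in each $\nu_c$, and
\begin{equation}
1\le F\le F\big|_{\nu_c=0}<\infty.\label{Fbound}
\end{equation}
By scaling, $F$ depends on $x$ only through the ratios $\nu_c/x$, so it is a bounded, nondecreasing function of the density.

For $\delta g<0$ it follows that $\mathcal E(x)$ is negative at small $x$ and positive at large $x$. A self-bound liquid therefore exists for every resonance width, and nothing singular happens at $1+4\pi na^2r=0$.

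\section{NONUNIVERSAL EQUATION OF STATE: ENERGY PER PARTICLE AND EQUILIBRIUM DENSITY}\label{s3}

We now take $m_1=m_2=m$, so that $g=4\pi a/m$, $\varepsilon_i=\varepsilon$ and $\varepsilon_c=\varepsilon/2$. We write $\delta a=a+a_{12}<0$ and proceed in three steps.

\textbf{(i) The LHY coefficient.}
In two cases Eq.~(\ref{G}) reduces to
\begin{equation}
G=\frac{1-p}{\varepsilon-i\omega}+\frac{p}{\varepsilon-i\omega+x\Pi}.\label{Gp}
\end{equation}

\emph{Case I: an interspecies resonance only, with arbitrary $a_{11}$ and $a_{22}$.} Resolving $u$ along and perpendicular to $v_{12}$, with $|v_{12}|^2=x$, gives $\Pi=\Pi_{12}$ and
\begin{equation}
p=(\alpha_1-\alpha_2)^2=\left(\frac{\sqrt{a_{11}}-\sqrt{a_{22}}}{\sqrt{a_{11}}+\sqrt{a_{22}}}\right)^2.
\end{equation}

\emph{Case II: a mixture symmetric under $1\leftrightarrow2$, with resonances in all channels.} Now $u\cdot v_{12}=0$, and $v_{11}v_{11}^{\rm T}+v_{22}v_{22}^{\rm T}$ is $x$ times the identity. Hence $p=1$ and $\Pi=\Pi_{11}$. The interspecies resonance drops out of $\mathcal E_{\rm LHY}(x)$.

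Let $\beta=\gamma/g$ and $\sigma=\nu/gx$ refer to the resonance in $\Pi$. Appendix~\ref{app} shows that in both cases
\begin{equation}
1\le F\le1+p\,f(\beta,\sigma),\qquad
f=\frac{15\beta}{16}\int_0^1\!\frac{(1-s^2)^2(3+s^2)\,ds}{4\sigma s^2+(3+s^2)(1-s^2+\beta s^2)}\le\frac{\max(1,\beta)}2.\label{f}
\end{equation}
The bound $1+pf$ is exact to first order in $p$, and also to first order in $\beta$. In case II the full answer is the single integral
\begin{equation}
F=\frac{15\sqrt2}{32}\int_0^\infty\! dy\,\sqrt y\,
\bigg[\sqrt{Q^2-2D+2(y+\beta)+2\sqrt{D(D+y+2\sigma)}}-Q-1+\frac1{2y}\bigg],\label{F1}
\end{equation}
with $Q=\frac32y+\beta+\sigma$ and $D=\frac12y(y+\beta+2\sigma)$.

There is an independent check. Hu and Liu found numerically that pairing enhances the LHY term by about $(1+X^2)/2X$, where $X=(a_{11}/a_{22})^{1/4}$~\cite{HuLiu}. This equals $(1-p)^{-1/2}=1+p/2+O(p^2)$, in agreement with our $f(1,0)=1/2$. The enhancement disappears for a broad resonance, since $f\to0$ as $\sigma\to\infty$.

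\textbf{(ii) The energy per particle.}
Summing Eq.~(\ref{density}) over species gives
\begin{equation}
n=x(1+\chi x),\qquad \chi=\sum_{ij}\alpha_i\alpha_j\chi_{ij}.
\end{equation}
Equation~(\ref{grand}) then yields
\begin{equation}
\frac EN=\frac1{1+\chi x}\left[\frac{4\pi\alpha_1\alpha_2\,\delta a}{m}\,x+\frac{256\sqrt\pi\,a^{5/2}}{15m}\,F\,x^{3/2}\right],
\qquad x=\frac{2n}{1+\sqrt{1+4\chi n}}.\label{EN}
\end{equation}

In case II, Eqs.~(\ref{F1}) and (\ref{EN}) replace the EOS of Ref.~\cite{Zhang}. Unlike that EOS, they contain the interspecies range, and the ranges also modify the mean-field term. The two need not agree even at first order in $r$. A gradient coupling and a closed channel with the same $a$ and $r$ differ by three-body couplings, which enter at the same order~\cite{BHH,Tan}. This is why the origin of the range must be specified.

For a symmetric mixture with only an interspecies resonance, $p=0$ and $F=1$ exactly. The EOS is then elementary and depends only on $a$, $a_{12}$ and
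\begin{equation}
\chi=\tfrac12\chi_{12}=\pi a_{12}^2|r_{12}|.
\end{equation}
Setting $F=1$ remains accurate for moderate asymmetry. For example, $a_{11}/a_{22}=66.6/34.4$, a ratio typical of $^{39}$K~\cite{HuLiu}, gives $p=0.027$. For $\beta\le1$, Eq.~(\ref{f}) then guarantees $1\le F<1.014$ at any width.

\textbf{(iii) The equilibrium state.}
We now treat the symmetric mixture with only an interspecies resonance. Petrov's equilibrium density and chemical potential are
\begin{equation}
n_0=\frac{25\pi\,\delta a^2}{16384\,a^5},\qquad \mu_0=-\frac{\pi|\delta a|\,n_0}{3m}.
\end{equation}
With $x=n_0t^2$ and $\kappa=\chi n_0$, Eq.~(\ref{EN}) becomes
\begin{equation}
e(t)\equiv\frac{E}{N|\mu_0|}=\frac{2t^3-3t^2}{1+\kappa t^2},\qquad
e'(t)=\frac{2t\,(\kappa t^3+3t-3)}{(1+\kappa t^2)^2}.\label{et}
\end{equation}
The unique minimum is therefore given by
\begin{equation}
\kappa t^3+3t=3,\qquad
t=\frac2{\sqrt\kappa}\sinh\Big(\frac13\,{\rm arsinh}\,\frac{3\sqrt\kappa}2\Big)\in(0,1].\label{cubic}
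\end{equation}
At this root $1+\kappa t^2=(3-2t)/t$. The chemical potential, the density and the fraction $Z$ of atoms in the closed channel are
\begin{equation}
\mu_{\rm eq}=\mu_0\,t^3,\qquad n_{\rm eq}=n_0\,t(3-2t),\qquad Z=\frac{3(1-t)}{3-2t}.\label{eq}
\end{equation}

The binding energy decreases monotonically with $|r_{12}|$, as Eq.~(\ref{mono}) demands. The density is not monotonic. It rises as $n_0(1+\kappa/3)$, reaches its maximum $9n_0/8$ at $\kappa=16/9$, and returns to $n_0$ at $\kappa=12$. For $\kappa\gg1$,
\begin{equation}
n_{\rm eq}\simeq3\Big(\frac3\kappa\Big)^{1/3}n_0\propto\frac{|\delta a|^{4/3}}{|r_{12}|^{1/3}},\qquad
\mu_{\rm eq}\simeq-\frac{|\delta a|}{m\,a_{12}^2|r_{12}|}.
\end{equation}
Petrov's laws $n_0\propto|\delta a|^2$ and $\mu_0\propto|\delta a|^3$ are thus replaced by new exponents. The liquid consists mostly of molecules, although a single molecule lies above the dissociation threshold.

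The exact bounds give a second derivation of $\mu_{\rm eq}$, which shows that it holds uniformly in $\kappa$. Both sides of Eq.~(\ref{sandwich}) involve $\nu_{12}$ only through $g_{12}(2\mu)$, so their loop expansions do not contain the parameter $\kappa$. Because $u\cdot v_{12}=0$, both reduce at LHY order to Petrov's grand potential with $\delta g$ replaced by $\delta g(2\mu)=g+g_{12}(2\mu)$. The pressure therefore vanishes at
\begin{equation}
\mu=\mu_0t^3,\qquad t=\delta g(2\mu)/\delta g.
\end{equation}
Binding requires $\delta g(2\mu)<0$, which forces $|\mu|/\nu_{12}=O(\eta)$. Hence $\delta g(2\mu)=\delta g+2\chi_{12}|\mu|[1+O(\eta)]$. Inserting $|\mu_0|=|\delta g|n_0/12$ gives $t=1-\kappa t^3/3$, which is Eq.~(\ref{cubic}).

For $a_{11}\neq a_{22}$ the range also changes the composition at leading order. In case I, Eq.~(\ref{density}) gives
\begin{equation}
\frac{n_1}{n_2}=\sqrt{\frac{a_{22}}{a_{11}}}\;\frac{1+\chi_{12}\alpha_2x}{1+\chi_{12}\alpha_1x}.
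\end{equation}
The ratio moves from Petrov's locked value toward unity as $\chi_{12}x$ grows.

\section{FREQUENCY SHIFTS OF THE BREATHING MODE}\label{s4}

We continue with the symmetric mixture and an interspecies resonance. Oscillations of the total density decouple from the spin channel. By Eq.~(\ref{h}), atom-molecule conversion has frequency $\nu_{12}+\gamma_{12}x\gg|\mu|$, so the molecules follow adiabatically. Galilean invariance fixes the mass density to be $mn$, and the hydrodynamic equation~\cite{Stringari} is
\begin{equation}
m\omega^2\delta n+\nabla\cdot\Big[n\nabla\Big(\frac{\partial\mu}{\partial n}\,\delta n\Big)\Big]=0.
\end{equation}

Consider first a large self-bound droplet of radius $R=(3N/4\pi n_{\rm eq})^{1/3}$. To leading order in $N^{-1/3}$ it is uniform, and the pressure vanishes at its surface. The breathing mode is then $\delta n\propto\sin(\pi r/R)/r$, with $\omega=\pi c_s/R$.

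At equilibrium $mc_s^2=n^2\,\partial^2(E/N)/\partial n^2$. From Eq.~(\ref{et}), $e''=6t/(1+\kappa t^2)$ at the root, and $dn/dt=2n_0t(1+2\kappa t^2)$. Using $1+2\kappa t^2=(6-5t)/t$, we find
\begin{equation}
mc_s^2=\frac32|\mu_0|\,\frac{t^3(1+\kappa t^2)}{(1+2\kappa t^2)^2}=\frac32|\mu_0|\,\frac{t^4(3-2t)}{(6-5t)^2}.
\end{equation}
Relative to the zero-range frequency $\omega_{\rm P}$ at the same $N$, $a$ and $a_{12}$,
\begin{equation}
\frac{\omega}{\omega_{\rm P}}=\frac{t^{7/3}(3-2t)^{5/6}}{6-5t}=1-\frac{17}9\kappa+O(\kappa^2).\label{breath}
\end{equation}
This ratio decreases monotonically with $\kappa$. Table~\ref{tab} lists some values. With intraspecies resonances the same relation $\omega=\pi c_s/R$ holds, and $c_s$ follows from Eqs.~(\ref{F1}) and (\ref{EN}).

\begin{table}[h]
\caption{Droplet properties from Eqs.~(\ref{cubic}), (\ref{eq}) and (\ref{breath}).}\label{tab}
\begin{ruledtabular}
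\begin{tabular}{cccccc}
$\kappa$ & $t$ & $\mu_{\rm eq}/\mu_0$ & $n_{\rm eq}/n_0$ & $Z$ & $\omega/\omega_{\rm P}$\\ \hline
$0$ & $1$ & $1$ & $1$ & $0$ & $1$\\
$100/243$ & $9/10$ & $0.729$ & $1.08$ & $1/4$ & $0.607$\\
$16/9$ & $3/4$ & $27/64$ & $9/8$ & $1/2$ & $0.318$\\
$12$ & $1/2$ & $1/8$ & $1$ & $3/4$ & $0.101$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next consider the mixture at $\delta a=0$ in a spherical trap of frequency $\omega_0$, common to atoms and molecules. At zero range this is the LHY fluid, with $\omega^2=\frac{13}2\omega_0^2$~\cite{Jorgensen}. Suppose the interaction energy is a sum of terms $E_q\propto\int n^{1+q}d^3r$. The scaling ansatz and the virial theorem give
\begin{equation}
\frac{\omega^2}{\omega_0^2}=2+\frac{\sum_q(3q)^2E_q}{\sum_q3qE_q}.
\end{equation}
This is exact for a single power, and hence exact to first order in a perturbation of it.

Here $\mathcal E\propto x^{5/2}=n^{5/2}(1-\frac52\chi n+\dots)$, so $\omega^2/\omega_0^2=\frac{13}2+5E_{5/2}/E_{3/2}$ to first order. The unperturbed profile is $n=n(0)(1-r^2/R^2)^{2/3}$, and the radial integrals are beta functions. They give
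\begin{equation}
\frac{\delta\omega}{\omega}=-\frac{25}{26}\,\frac{\Gamma(10/3)\,\Gamma(25/6)}{\Gamma(8/3)\,\Gamma(29/6)}\,\chi\, n(0)\approx-0.70\,\chi\, n(0).
\end{equation}
In the opposite limit $\chi n(0)\gg1$ we have $\mathcal E\propto n^{5/4}$, and $\omega^2$ tends to $\frac{11}4\omega_0^2$.

To indicate the scales, take $a_{12}=-1.05a$ as in Ref.~\cite{Zhang}. Then $n_0a^3=1.2\times10^{-5}$ and $\kappa\approx4\times10^{-5}|r_{12}|/a$. For $r_{12}=-200a$, the magnitude considered there, Eq.~(\ref{breath}) predicts a shift of about $-1.5\%$. The EOS of Ref.~\cite{Zhang} gives no shift from this parameter. The crossover at $\kappa\sim1$ requires $|r_{12}|\sim2\times10^4a$, a value that decreases as $|\delta a|^{-2}$.

\section{CONCLUSION AND OUTLOOK}\label{s5}

We have derived the droplet EOS to LHY order and to all orders in $na^2r$, for arbitrary masses and resonance widths. It is finite at all densities and contains both gapless modes. Petrov's theory and the static pairing theory are its broad and narrow limits, and the corresponding Hamiltonians bound the exact thermodynamic potential from below and above. For a symmetric mixture with an interspecies resonance the two bounds coincide at LHY order. This determines the binding energy for every width and leads to closed forms for the density and the breathing frequency.

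Two limitations should be kept in mind. First, the neglected two-loop terms are of relative order $\eta\ln\eta$. Ordinary van der Waals ranges, with $na^2|r|\sim na^3$, contribute no earlier than that order, so our results concern resonantly enhanced ranges.

Second, Eq.~(\ref{L}) omits direct collisions of closed-channel molecules with atoms and with each other, which two-body data do not determine. A coupling $g'$ of this kind adds $g'x_i|b_c|^2$ or $g'|b_c|^2|b_{c'}|^2$ to $\mathcal E(x)$, in the same way as the $\delta g$ term, provided the addition is $O(\eta gn^2)$. Neglecting it at $\kappa\sim1$ requires $|g'|\ll|\delta g|$. Much stronger repulsion stabilizes the liquid already at mean-field level, as in Ref.~\cite{Timmermans}, and inelastic collisions limit its lifetime. We have not identified a particular atomic mixture that meets these conditions at $\kappa\sim1$. Doing so is the natural next step toward observing the density maximum and the softening of the breathing mode.

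\appendix
\section{Detailed derivation of Eqs.~(\ref{f}) and (\ref{F1})}\label{app}

Write Eq.~(\ref{Gp}) as $G=(1-p)G_0+pG_1$. For equal masses the subtraction terms in Eq.~(\ref{LHY}) do not depend on $p$. Since the logarithm is concave, $\mathcal E_{\rm LHY}$ lies below its tangent at $p=0$. The tangent is exact to first order in $p(G_1-G_0)$, hence in $p$ and in $\beta$.

To compute its slope, let $E_k^2=\varepsilon(\varepsilon+2A)$. Then
\begin{equation}
\frac1{1+2A\,{\rm Re}\,G_0}=1-\frac{2A\varepsilon}{\omega^2+E_k^2}.
\end{equation}
Both $G_0$ and $G_1$ are diagonal elements of the resolvent of a positive matrix. They therefore have the form $\int d\rho(e)/(e-i\omega)$, with $e>0$ and $\int d\rho=1$. We use
\begin{equation}
\int\!\frac{d\omega}{2\pi}\frac e{\omega^2+e^2}=\frac12,\qquad
\int\!\frac{d\omega}{2\pi}\frac e{(\omega^2+e^2)(\omega^2+E_k^2)}=\frac1{2E_k(e+E_k)}.
\end{equation}
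The first integral cancels between $G_1$ and $G_0$. The second replaces $-i\omega$ by $E_k$. Thus
\begin{equation}
\frac{\partial\mathcal E_{\rm LHY}}{\partial p}\bigg|_{p=0}
=A^2\!\int\!\frac{d^3k}{(2\pi)^3}\frac{\varepsilon}{E_k}
\bigg[\frac1{\varepsilon+E_k}-\frac1{\varepsilon+E_k+x\gamma w/(\nu+w)}\bigg],\qquad w=E_k+\frac\varepsilon2.\label{slope}
\end{equation}

Substitute $\varepsilon=A(1-s^2)^2/2s^2$ with $0<s<1$. Then
\begin{gather}
\frac\varepsilon{E_k}=\frac{1-s^2}{1+s^2},\qquad \varepsilon+E_k=A\,\frac{1-s^2}{s^2},\qquad
w=A\,\frac{(1-s^2)(3+s^2)}{4s^2},\nonumber\\
\frac{d^3k}{(2\pi)^3}=\frac{(mA)^{3/2}}{2\pi^2}\,\frac{(1-s^2)^2(1+s^2)}{s^4}\,ds.
\end{gather}
With $x\gamma=\beta A$ and $\nu=\sigma A$, the bracket in Eq.~(\ref{slope}) equals
\begin{equation}
\frac{\beta s^4(3+s^2)}{A(1-s^2)\,[4\sigma s^2+(3+s^2)(1-s^2+\beta s^2)]}.
\end{equation}
Multiplying these factors and dividing by $\mathcal E_{\rm P}=8m^{3/2}A^{5/2}/15\pi^2$ gives $f$ in Eq.~(\ref{f}). The last inequality there follows from $1-s^2+\beta s^2\ge\min(1,\beta)$ and $\int_0^1(1-s^2)^2ds=8/15$. The lower bound is Eq.~(\ref{Fbound}).

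In case II only the combinations of $\delta\phi_i$ and $\delta b_{ii}$ that are odd under $1\leftrightarrow2$ couple to $u$. In units of $A$, with $y=\varepsilon/A$, their block of $h$ is
\begin{equation}
h_-=\begin{pmatrix}y+\beta&-\sqrt{\beta\sigma}\\-\sqrt{\beta\sigma}&y/2+\sigma\end{pmatrix},\qquad
{\rm Tr}\,h_-=Q,\qquad \det h_-=D,
\end{equation}
and $u=(1,0)$. The trace and determinant of $h_-(h_-+2uu^{\rm T})$ give
\begin{equation}
E_1^2+E_2^2=Q^2-2D+2(y+\beta),\qquad E_1^2E_2^2=D(D+y+2\sigma).
\end{equation}
The outer square root in Eq.~(\ref{F1}) is therefore $E_1+E_2$. The prefactor follows from $d^3k/(2\pi)^3=(2mA)^{3/2}\sqrt y\,dy/4\pi^2$. For $\beta=0$ the bracket reduces to $\sqrt{y(y+2)}-y-1+1/2y$, whose integral against $\sqrt y$ is $16\sqrt2/15$, so $F=1$ as required.

\begin{thebibliography}{99}
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
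\bibitem{Cabrera} C. R. Cabrera \emph{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{Semeghini} G. Semeghini \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 235301 (2018).
\bibitem{LHY} T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. \textbf{106}, 1135 (1957).
\bibitem{Staudinger} C. Staudinger, F. Mazzanti, and R. E. Zillich, Phys. Rev. A \textbf{98}, 023633 (2018).
\bibitem{Cikojevic} V. Cikojevi\'c, L. Vranje\v{s} Marki\'c, and J. Boronat, New J. Phys. \textbf{22}, 053045 (2020).
\bibitem{BHH} E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A \textbf{63}, 063609 (2001).
\bibitem{Chiquillo} E. Chiquillo, Ann. Phys. (NY) \textbf{479}, 170071 (2025).
\bibitem{HuLiu} H. Hu and X.-J. Liu, Phys. Rev. Lett. \textbf{125}, 195302 (2020).
\bibitem{Almonajed} O. Almonajed, M. Iskin, and M. \"O. Oktel, arXiv:2607.03902.
\bibitem{Zhang} Y. Zhang, X. Ye, Z. Zhou, and Z. Liang, Self-consistent effective field theory to nonuniversal Lee-Huang-Yang term in quantum droplets, arXiv:2512.11513.
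\bibitem{Timmermans} E. Timmermans, P. Tommasini, R. C\^ot\'e, M. Hussein, and A. Kerman, Phys. Rev. Lett. \textbf{83}, 2691 (1999).
\bibitem{WangSon} K. Wang, T. Preis, and D. T. Son, Droplets of bosons at a narrow resonance, arXiv:2407.03102.
\bibitem{YangQi} F. Yang and R. Qi, Interacting Bose gas across a narrow Feshbach resonance, arXiv:2004.00936.
\bibitem{Gurarie} V. Gurarie and L. Radzihovsky, Ann. Phys. (NY) \textbf{322}, 2 (2007).
\bibitem{Wigner} E. P. Wigner, Phys. Rev. \textbf{98}, 145 (1955); D. R. Phillips and T. D. Cohen, Phys. Lett. B \textbf{390}, 7 (1997).
\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{BraatenNieto} E. Braaten and A. Nieto, Eur. Phys. J. B \textbf{11}, 143 (1999).
\bibitem{Ota} M. Ota and G. E. Astrakharchik, SciPost Phys. \textbf{9}, 020 (2020).
\bibitem{Bogolyubov} N. N. Bogolyubov, Jr., \emph{A Method for Studying Model Hamiltonians} (Pergamon, Oxford, 1972).
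\bibitem{Tan} S. Tan, Phys. Rev. A \textbf{78}, 013636 (2008).
\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996); L. Pitaevskii and S. Stringari, Phys. Rev. Lett. \textbf{81}, 4541 (1998).
\bibitem{Jorgensen} N. B. J{\o}rgensen, G. M. Bruun, and J. J. Arlt, Phys. Rev. Lett. \textbf{121}, 173403 (2018).
\end{thebibliography}

\end{document}
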